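\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\mf}{\mathsf}
\newcommand{\diam}{\Diamond}
\newcommand{\G}{\Gamma}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Lo}{\mf{L}}
\newcommand{\IPL}{\mf{IPL}}
\newcommand{\CM}{\mf{CM}}
\newcommand{\WM}{\mf{WM}}
\newcommand{\IM}{\mf{IM}}
\newcommand{\IK}{\mf{IK}}
\newcommand{\ISf}{\mf{IS5}}
\newcommand{\aI}{\mf{I}_\diam}
\newcommand{\aN}{\mf{N}}
\newcommand{\aP}{\mf{P}}
\newcommand{\aD}{\mf{D}}
\newcommand{\aT}{\mf{T}}
\newcommand{\aK}{\mf{K}}
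\newcommand{\aB}{\mf{B}}
\newcommand{\four}{\mf{4}}
\newcommand{\five}{\mf{5}}
\newcommand{\bl}[1]{{#1}^\bullet}
\newcommand{\wh}[1]{{#1}^\circ}
\newcommand{\nest}[1]{\langle #1\rangle}
\newcommand{\enest}{\langle\,\rangle}
\newcommand{\thi}[1]{{#1}^{\Downarrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fm}{\mathrm{fm}}
\newcommand{\Lt}{\mathit{Lt}}
\newcommand{\CL}{\mathcal{C}_{\Lo}}
\newcommand{\OL}{\mathcal{O}_{\Lo}}
\newcommand{\gl}{\vdash^{g}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\rl}[3]{#1\;\dfrac{#2}{#3}}
\newcommand{\PSp}{\textup{\textsc{PSpace}}}
\newcommand{\ET}{\textup{\textsc{ExpTime}}}
\newcommand{\ESp}{\textup{\textsc{ExpSpace}}}
\newcommand{\case}[1]{\medskip\noindent\textit{#1}\;}

\title{Intuitionistic Monotone Modal Logic:\\ Countermodels and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
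Dalmonte and de Groot proved that the intuitionistic monotone modal logic $\IM$ is decidable, and asked for the complexity of $\IM$ and of its extensions with the axioms $\aN,\aP,\aD,\aT,\aK$. We show that all these logics are \PSp-complete, also when the axiom $\four$ is added, and already for formulas with one proposition letter. Without $\aT$ and $\four$ they are decidable in space $O(n\log n)$. The upper bounds rest on cut-free calculi whose failed derivations yield finite countermodels. Neither $\aB$ nor $\five$ can be added to the list of axioms: we prove that every logic between $\IK$ and $\ISf$ is \ESp-hard, and that $\IM\oplus\aK\oplus\aT\oplus\five=\ISf$ is \ESp-complete.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A classical modal logic usually has several counterparts over intuitionistic propositional logic $\IPL$. The \emph{constructive} ones, such as $\mf{CK}$, $\mf{WK}$~\cite{Wij90} and $\mf{CS4}$~\cite{AMPR01}, have ordinary single-succedent sequent calculi. The \emph{intuitionistic} ones, such as $\IK$ and $\ISf$~\cite{Sim94}, come from reading the modalities as intuitionistic quantifiers. In particular $\ISf$, also called $\mf{MIPC}$, is the one-variable fragment of intuitionistic first-order logic~\cite{Bul66}.

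All of these inherit \PSp-hardness from $\IPL$~\cite{Sta79}, which Hudelmaier showed to be decidable in space $O(n\log n)$~\cite{Hud93}. For $\mf{CK}$ and $\mf{WK}$ a \PSp\ upper bound is folklore (see~\cite{GO26}), and terminating calculi with countermodel extraction are given in~\cite{DGO21}. Dalmonte~\cite{Dal25} proved \PSp-completeness for the counterparts of $\mf{K}$, $\mf{KD}$ and $\mf{KT}$ over minimal logic, and conjectured it for his whole family of minimal and constructive logics. For $\mf{CS4}$ and $\mf{WS4}$ the best published upper bound we know of is \ET~\cite{SFJ26}. Less is known on the intuitionistic side: the complexity of $\IK$ and $\ISf$ is recorded as open in~\cite{RS23}, and the question of a lower bound for $\IK$ again in~\cite{GO26}.

The same division occurs for monotone modalities. The logics $\CM$ and $\WM$~\cite{Dal22,Dal25} are constructive, whereas de Groot's logic $\IM$~\cite{Gro25} is defined by a first-order translation. Dalmonte and de Groot~\cite{DG26} consider the fourteen logics obtained from $\IM$ with the axioms $\aN,\aP,\aD,\aT,\aK$. They give cut-free calculi for $\IM\oplus\aK$ and for the eight logics without $\aK$, and prove that $\IM$ is decidable. They leave open the complexity of $\IM$ and its extensions, and whether countermodels can be read off failed derivations. (The three logics containing both $\aN$ and $\aK$ are $\mf{WK}$ and its extensions with $\aD$ and $\aT$.)

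We answer both questions, and then ask how far the answer extends to the other standard axioms $\four$, $\aB$ and $\five$. We keep the sequents with blocks of~\cite{DG26}, but let one rule act on several blocks at once, and we replace syntactic cut elimination by a countermodel construction. We obtain the following results.
\begin{enumerate}
\item Every extension of $\IM$ with axioms among $\aN,\aP,\aD,\aT,\aK,\four$ has a cut-free calculus, and a failed proof search yields a countermodel with $2^{O(n)}$ worlds (Theorem~\ref{thm:complete}).
\item All these logics are \PSp-complete, already with one proposition letter. Nine of the fourteen logics of~\cite{DG26}, including $\IM$, are \PSp-complete with no letters at all (Theorem~\ref{thm:main}). We also determine the complexity of global consequence (Theorem~\ref{thm:global}).
\item Without $\aT$ and $\four$ there is a calculus of linear depth, which needs no loop check and attains Hudelmaier's space bound $O(n\log n)$ (Theorem~\ref{thm:nlogn}).
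\item The corresponding constructive and minimal logics are \PSp-complete too. This covers $\mf{CS4}$ and $\mf{WS4}$, and proves the conjecture of~\cite{Dal25} (Theorem~\ref{thm:main} and Corollary~\ref{cor:constructive}).
\item The logics $\IM\oplus\aK\oplus\aB$ and $\IM\oplus\aK\oplus\aT\oplus\five$ are not in \PSp. In fact every logic between $\IK$ and $\ISf$ is \ESp-hard, and $\ISf$ is \ESp-complete (Theorems~\ref{thm:hard} and~\ref{thm:IS5}).
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intuitionistic monotone modal logic}\label{sec:logics}

This section fixes the logics and their semantics, and isolates five derived rules that are used throughout.

\subsection{The logics}

Formulas are built from proposition letters and $\bot$ using $\land,\lor,\to,\Box,\diam$. We put $\neg\phi:=\phi\to\bot$ and $\top:=\neg\bot$. The \emph{size} of a formula is its number of symbols, and in an input of size $n$ the letters are assumed to have indices at most $n$. We use the following rules and axiom schemes.
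\[
\rl{\mf{mon}_\Box}{\phi\to\psi}{\Box\phi\to\Box\psi}\qquad
\rl{\mf{mon}_\diam}{\phi\to\psi}{\diam\phi\to\diam\psi}\qquad
\mf{mnc}\ \ \neg(\Box\phi\land\diam\neg\phi)
\]
\[
\begin{array}{ll@{\qquad}ll}
\aI & (\Box\top\to\diam\phi)\to\diam\phi & \aD & \Box\phi\to\diam\phi\\
\aN & \Box\top & \aP & \diam\top\\
\aT_\Box & \Box\phi\to\phi & \aT_\diam & \phi\to\diam\phi\\
\aK_\Box & \Box(\phi\to\psi)\to(\Box\phi\to\Box\psi) & \aK_\diam & \Box(\phi\to\psi)\to(\diam\phi\to\diam\psi)\\
\four_\Box & \Box\phi\to\Box\Box\phi & \four_\diam & \diam\diam\phi\to\diam\phi
\end{array}
\]
Each of $\aT$, $\aK$ and $\four$ is the conjunction of its two halves.

\begin{definition}
Writing $\oplus$ for the addition of axioms and rules, let
\[
\CM:=\IPL\oplus\mf{mon}_\Box\oplus\mf{mon}_\diam,\qquad \WM:=\CM\oplus\mf{mnc},\qquad \IM:=\WM\oplus\aI .
\]
Until the end of Section~\ref{sec:complexity}, $\Ax$ is a subset of $\{\aI,\aN,\aP,\aD,\aT,\aK,\four\}$ that contains $\aP$ if it contains $\aD$, and $\Lo:=\WM\oplus\Ax$.
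\end{definition}

The condition on $\aD$ excludes no extension of $\IM$, because $\aD$ and $\aI$ together yield $\aP$. For a finite set $\Phi$ of formulas, we write $\Phi\gl_\Lo\phi$ (\emph{global consequence}) if $\phi$ can be obtained from $\Phi$ and the theorems of $\Lo$ by modus ponens and the monotonicity rules.

The effect of $\aK$, $\aP$ and $\aD$ is captured by two parameters:
\[
\kappa:=\begin{cases}\infty&\text{if }\aK\in\Ax,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad
\delta:=\begin{cases}0&\text{if }\aP\notin\Ax,\\ \kappa&\text{if }\aP\in\Ax\text{ and }\aD\notin\Ax,\\ 2\kappa&\text{if }\aD\in\Ax.\end{cases}
\]
For a finite set $A$ of formulas, let $\Box A:=\{\Box\alpha\mid\alpha\in A\}$, and let $A\seq\phi$ abbreviate $\bigwedge A\to\phi$.

\begin{lemma}\label{lem:rules}
The following rules are derivable in $\Lo$, the first three without $\mf{mnc}$ and ex falso.
\begin{gather*}
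\rl{\mf{R1}}{A\seq\phi}{\Box A\seq\Box\phi}\ (1\le|A|\le\kappa)\qquad
\rl{\mf{R2}}{A,\psi\seq\phi}{\Box A,\diam\psi\seq\diam\phi}\ (|A|<\kappa)\qquad
\rl{\mf{R3}}{A\seq\phi}{\Box A\seq\diam\phi}\ (|A|<\delta)\\[.4em]
\rl{\mf{R4}}{A,\psi\seq\bot}{\Box A,\diam\psi\seq\bot}\ (1\le|A|\le\kappa)\qquad
\rl{\mf{R5}}{A\seq\bot}{\Box A\seq\bot}\ (1\le|A|\le\delta)
\end{gather*}
\end{lemma}
\begin{proof}
If $\aK\in\Ax$, then $\mf{mon}_\Box$ and $\aK_\Box$ give $\Box\alpha\land\Box\alpha'\to\Box(\alpha\land\alpha')$. So we may assume that $A$ is $\emptyset$ or $\{\alpha\}$, except for $\mf{R5}$ with $|A|=2$ and $\aD\in\Ax$.

Now $\mf{R1}$ is $\mf{mon}_\Box$. Rule $\mf{R2}$ is $\mf{mon}_\diam$ if $A=\emptyset$. Otherwise $\aK\in\Ax$, and we derive $\Box\alpha\to\Box(\psi\to\phi)$ and use $\aK_\diam$. If $|A|<\kappa$, then $\mf{R3}$ follows from $\aP$ and $\mf{R2}$ with $\psi=\top$; otherwise it follows from $\mf{mon}_\Box$ and $\aD$. For $\mf{R4}$, derive $\diam\psi\to\diam\neg\alpha$ and use $\mf{mnc}$. Finally, $\mf{R5}$ follows from $\mf{R4}$, using $\aP$ if $|A|=1$ and $\aD$ if $|A|=2$.
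\end{proof}

\subsection{Constructive neighbourhood semantics}

\begin{definition}
A \emph{frame} $(W,\le,N)$ is a preordered set with a function $N:W\to\mathcal P(\mathcal P(W))$. A \emph{model} adds a valuation of the letters by upsets. The propositional connectives have their intuitionistic Kripke semantics, and
\begin{align*}
w\Vdash\Box\phi&\quad\text{iff}\quad\text{for every $v\ge w$, some $a\in N(v)$ consists of worlds forcing $\phi$},\\
w\Vdash\diam\phi&\quad\text{iff}\quad\text{for every $v\ge w$, each $a\in N(v)$ contains a world forcing $\phi$}.
\end{align*}
A frame \emph{validates} a formula if the formula is forced everywhere under every valuation.
\end{definition}

\begin{lemma}[\cite{Dal22,DG26}]\label{lem:conditions}
Every frame validates $\WM$. Moreover, a frame validates
\begin{enumerate}\itemsep0pt
\item $\aN$, if $N(w)\ne\emptyset$ for all $w$;
\item $\aP$, if $\emptyset\notin N(w)$ for all $w$;
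\item $\aD$, if $a\cap b\neq\emptyset$ whenever $a,b\in N(w)$;
\item $\aT$, if $w\in a$ whenever $a\in N(w)$;
\item $\aK$, if each $N(w)$ is closed under binary intersections;
\item $\aI$, if it is \emph{continual}, that is, $\{w\mid N(w)\neq\emptyset\}$ is an upset.
\end{enumerate}
\end{lemma}

The rules preserve truth throughout a model. So if $\Phi\gl_\Lo\phi$, and $\Phi$ holds throughout a model whose frame validates $\Ax$, then so does $\phi$. Putting $N(w)=\{\{w\}\}$ on an arbitrary preorder shows that $\Lo$ is conservative over $\IPL$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sequent calculi and countermodels}\label{sec:calculus}

We define a calculus for global consequence in $\Lo$, and prove its completeness by turning a failed proof search into a model.

\subsection{The sequent calculus $\CL$}

The sequents are those of~\cite{DG26}, taken as sets and with blocks written in angle brackets.

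\begin{definition}
The \emph{inputs} are the expressions $\bl\phi$, $\nest{\bl\phi}$ and $\enest$, and the \emph{outputs} are $\wh\phi$ and $\nest{\wh\phi}$. Expressions in angle brackets are \emph{blocks}. A \emph{sequent} $\G=\Lambda,\Pi$ consists of a finite set $\Lambda$ of inputs and at most one output $\Pi$. Its \emph{thinning} is $\thi\G:=\Lambda$. Put
\[
\iota(\bl\phi)=\iota(\wh\phi)=\phi,\qquad \iota(\nest{\bl\phi})=\Box\phi,\qquad \iota(\enest)=\Box\top,\qquad \iota(\nest{\wh\phi})=\diam\phi,
\]
and $\iota(\Pi)=\bot$ if there is no output. The \emph{formula interpretation} of $\G$ is $\fm(\G):=\bigwedge\iota[\Lambda]\to\iota(\Pi)$.
\end{definition}

\begin{definition}
A \emph{reading} of a block is its (possibly empty) content or, if $\four\in\Ax$, the block itself. A \emph{$k$-selection from $\G$} is a sequent that is the union of at least one and at most $k$ readings of blocks of $\G$.

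For a finite set $\Phi$ of formulas, the calculus $\CL(\Phi)$ is given in Figure~\ref{fig:rules}. We write $\CL$ for $\CL(\emptyset)$, and call $\wh\Box$, $\bl\diam$ and $\mf d$ the \emph{jump rules}.
\end{definition}

Being a sequent, a selection contains at most one output. Note also that $\mf d$ has no instances if $\delta=0$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.96\textwidth}\small
\begin{gather*}
\rl{\mf{id}}{}{\Lambda,\bl p,\wh p}\qquad
\rl{\bl\bot}{}{\G,\bl\bot}\qquad
\rl{\bl\land}{\G,\bl\phi,\bl\psi}{\G}\ [\bl{(\phi\land\psi)}]\qquad
\rl{\wh\land}{\Lambda,\wh\phi\quad\Lambda,\wh\psi}{\Lambda,\wh{(\phi\land\psi)}}\\[.6em]
\rl{\bl\lor}{\G,\bl\phi\quad\G,\bl\psi}{\G}\ [\bl{(\phi\lor\psi)}]\qquad
\rl{\wh\lor}{\Lambda,\wh\phi}{\Lambda,\wh{(\phi\lor\psi)}}\qquad
\rl{\wh\lor}{\Lambda,\wh\psi}{\Lambda,\wh{(\phi\lor\psi)}}\\[.6em]
\rl{\bl\to}{\thi\G,\wh\phi\quad\G,\bl\psi}{\G}\ [\bl{(\phi\to\psi)}]\qquad
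\rl{\wh\to}{\Lambda,\bl\phi,\wh\psi}{\Lambda,\wh{(\phi\to\psi)}}\qquad
\rl{\mf g}{\G,\bl\theta}{\G}\ (\theta\in\Phi)\\[.6em]
\rl{\bl\Box}{\G,\nest{\bl\phi}}{\G}\ [\bl{\Box\phi}]\qquad
\rl{\wh\Box}{\Theta,\wh\phi}{\Lambda,\wh{\Box\phi}}\qquad
\rl{\bl\diam}{\Theta,\bl\phi}{\G}\ [\bl{\diam\phi}]\qquad
\rl{\wh\diam}{\Lambda,\nest{\wh\phi}}{\Lambda,\wh{\diam\phi}}\qquad
\rl{\mf d}{\Xi}{\G}\\[.6em]
\rl{\mf i}{\Lambda,\enest,\nest{\wh\phi}}{\Lambda,\nest{\wh\phi}}\qquad
\rl{\mf n}{\G,\enest}{\G}\qquad
\rl{\bl{\mf t}}{\G,\bl\phi}{\G}\ [\nest{\bl\phi}]\qquad
\rl{\wh{\mf t}}{\Lambda,\wh\phi}{\Lambda,\nest{\wh\phi}}
\end{gather*}
\end{minipage}}
\caption{The rules of $\CL(\Phi)$. The side condition $[x]$ means $x\in\G$. The sequent $\Theta$ is a $\kappa$-selection, and $\Xi$ a $\delta$-selection, from the conclusion. The rules $\mf i$, $\mf n$ and $\bl{\mf t},\wh{\mf t}$ are present only if $\Ax$ contains $\aI$, $\aN$ and $\aT$, respectively.}
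\label{fig:rules}
\end{figure}

\begin{example}
Let $\four\in\Ax$. The rules $\wh\to$ and $\wh\diam$ reduce $\wh{(\diam\diam p\to\diam p)}$ to $\bl{\diam\diam p},\nest{\wh p}$. Applying $\bl\diam$ with the block read as itself gives $\bl{\diam p},\nest{\wh p}$. Applying it again with the block read as its content gives $\bl p,\wh p$.
\end{example}

\begin{remark}
The left implication rule of~\cite{DG26} empties an output block instead of deleting it. Read upwards, this is $\mf i$ followed by our $\bl\to$. Conversely, $\mf i$ is an instance of the rule $\mf{elim}$ of~\cite{DG26}. So for $\Lo=\IM$ the two calculi differ only by weakening, contraction and $\mf{elim}$, all of which are shown there to be admissible.
\end{remark}

\begin{proposition}[Soundness]\label{prop:sound}
If $\G$ is derivable in $\CL(\Phi)$, then $\Phi\gl_\Lo\fm(\G)$.
\end{proposition}
\begin{proof}
We use induction on the derivation. The propositional rules and $\mf g$ are clear, and $\bl\Box$ and $\wh\diam$ preserve the interpretation up to equivalence. The rules $\mf i,\mf n,\bl{\mf t},\wh{\mf t}$ are justified by $\aI,\aN,\aT_\Box,\aT_\diam$.

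Consider a jump with conclusion $\Lambda,\Pi$. Let $A$ be the set of interpretations of the selected readings of input blocks, with $\top$ for the empty reading. If $\alpha\in A$ comes from the block $x$, then $\iota(x)\to\Box\alpha$ is an identity or an instance of $\four_\Box$. If a reading of $\Pi$ with interpretation $\beta$ is selected, then $\diam\beta\to\iota(\Pi)$ is an identity or an instance of $\four_\diam$. Hence $\wh\Box$ is sound by $\mf{R1}$. The rules $\bl\diam$ and $\mf d$ are sound by $\mf{R2}$ and $\mf{R3}$ if the selection has an output, and by $\mf{R4}$ and $\mf{R5}$ if it has none.
\end{proof}

\begin{lemma}[Weakening]\label{lem:wk}
Adding an input to a sequent, or an output to a sequent that has none, preserves derivability and does not increase the height.
\end{lemma}
\begin{proof}
By induction on the height. Leave the premiss of a jump unchanged, and likewise the left premiss of $\bl\to$ when an output is added. Add the new expression to all other premisses.
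\end{proof}

\subsection{Countermodels and cut admissibility}

We now carry out the semantic reading suggested in~\cite{DG26}, in which sequents are worlds and blocks are neighbourhoods. For classical logics this way of building countermodels is due to~\cite{DLOP21}.

Fix a sequent $\G_0$ that is not derivable in $\CL(\Phi)$, and let $n$ be the number of subformulas of $\G_0$ and $\Phi$. The \emph{search space} is the least set of sequents that contains $\G_0$ and is closed under thinning and under passing from the conclusion of a rule to a premiss. Only subformulas of $\G_0$ and $\Phi$ occur in it, so it has at most $(2n+1)2^{2n+1}$ members. Its underivable members are called \emph{failed}. Every rule instance with a failed conclusion has a failed premiss.

\begin{definition}
A failed sequent $\G$ is \emph{saturated} if:
\begin{enumerate}\itemsep0pt
\item $\bl{(\phi\lor\psi)}\in\G$ implies $\bl\phi\in\G$ or $\bl\psi\in\G$;
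\item $\bl{(\phi\to\psi)}\in\G$ implies that $\bl\psi\in\G$ or that $\thi\G,\wh\phi$ is failed;
\item every instance of $\bl\land,\bl\Box,\mf g,\mf i,\mf n,\bl{\mf t}$ with conclusion $\G$ has $\G$ as its premiss.
\end{enumerate}
\end{definition}

If a failed sequent violates one of these conditions, then the corresponding rule has a failed premiss with more inputs and the same output. So every failed $\G$ extends to a saturated sequent $\G^+$ with the same output. By Lemma~\ref{lem:wk}, the thinning of a saturated sequent is saturated.

\begin{definition}
Let $W$ be the set of saturated sequents. Put
\[
\sem{\wh\phi}:=\{\G\in W\mid \thi\G,\wh\phi\text{ is failed}\},\qquad
\sem{x}:=\{\G\in W\mid x\in\G\}\ \text{ if $x$ is a block or $x=\bl\phi$},
\]
and $\sem\Theta:=\bigcap_{x\in\Theta}\sem x$, with $\sem\emptyset=W$. The model $\mathfrak M=(W,\le,N,V)$ is given by
\[
\G\le\G'\text{ iff }\thi\G\subseteq\G',\qquad
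N(\G):=\{\sem\Theta\mid\Theta\text{ is a $\kappa$-selection from }\G\},\qquad
V(p):=\sem{\bl p}.
\]
\end{definition}

Observe that $\Theta^+\in\sem\Theta$ for every failed sequent $\Theta$.

\begin{lemma}[Truth lemma]\label{lem:truth}
Let $\G\in\sem x$. If $x$ is an input then $\G\Vdash\iota(x)$, and if $x$ is an output then $\G\nVdash\iota(x)$.
\end{lemma}
\begin{proof}
We first treat $\bl\chi$ and $\wh\chi$, by induction on $\chi$. For letters and $\bot$, use that instances of $\mf{id}$ and $\bl\bot$ are not failed. For $\land$ and $\lor$, the input cases hold by saturation and the output cases by the rules $\wh\land$ and $\wh\lor$.

\case{Case $\chi=\phi\to\psi$.}
If $\bl\chi\in\G\le\G'$, then $\G'\in\sem{\bl\psi}\cup\sem{\wh\phi}$ by saturation, so $\G'\Vdash\psi$ or $\G'\nVdash\phi$. If $\G\in\sem{\wh\chi}$, then $(\thi\G,\bl\phi,\wh\psi)^+$ is a successor of $\G$ that forces $\phi$ but not $\psi$.

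\case{Case $\chi=\Box\phi$.}
If $\bl\chi\in\G\le\G'$, then $\nest{\bl\phi}\in\G'$, so $\sem{\bl\phi}\in N(\G')$, and this set consists of worlds forcing $\phi$. If $\G\in\sem{\wh\chi}$, let $\G':=(\thi\G,\wh\chi)^+\ge\G$. For each $\kappa$-selection $\Theta$ from $\G'$ the sequent $\Theta,\wh\phi$ is failed by $\wh\Box$. So $(\Theta,\wh\phi)^+$ is a member of $\sem\Theta$ that does not force $\phi$.

\case{Case $\chi=\diam\phi$.}
If $\bl\chi\in\G\le\G'$ and $\Theta$ is a $\kappa$-selection from $\G'$, then $\Theta,\bl\phi$ is failed by $\bl\diam$. So $(\Theta,\bl\phi)^+$ is a member of $\sem\Theta$ that forces $\phi$. If $\G\in\sem{\wh\chi}$, then $(\thi\G,\nest{\wh\phi})^+$ is a successor of $\G$ with the neighbourhood $\sem{\wh\phi}$, in which no world forces $\phi$.

\medskip
Finally, let $x=\nest\Delta$ be a block of $\G$. Then $\sem\Delta$ is a neighbourhood of $\G$, and of all its successors if $x$ is an input. The claim for $x$ therefore follows from that for its content.
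\end{proof}

\begin{lemma}\label{lem:frame}
The frame of $\mathfrak M$ validates $\Ax$.
\end{lemma}
\begin{proof}
For $\aN,\aI,\aP,\aT$ we use Lemma~\ref{lem:conditions}. A world has a neighbourhood exactly if it contains a block. If $\aN\in\Ax$, every world contains $\enest$. If $\aI\in\Ax$, every world with a block has an input block, which its successors inherit. If $\aP\in\Ax$, then $\kappa\le\delta$, so every $\kappa$-selection $\Theta$ from a world is failed by $\mf d$, and $\Theta^+\in\sem\Theta$. If $\aT\in\Ax$, then $\G\in\sem\Delta$ for every reading $\Delta$ of a block of $\G$: for contents this follows from $\bl{\mf t}$ and $\wh{\mf t}$, and for the block itself it is trivial.

For the other axioms, take an arbitrary valuation on the frame. We claim that
\begin{equation}\label{eq:box}
\G\Vdash\Box\phi\quad\text{iff}\quad\text{$\phi$ holds throughout $\sem\Theta$ for some $\kappa$-selection $\Theta$ from $\thi\G$.}
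\end{equation}
From left to right this holds because $\G\le\thi\G\in W$. Conversely, such a $\Theta$ is a selection from every successor of $\G$.

\case{Cases for $\aD$ and $\aK$.}
Let $\G\Vdash\Box\phi$, with $\Theta$ as in~\eqref{eq:box}, and let $\Theta'$ be a $\kappa$-selection from some $\G'\ge\G$. As $\Theta$ has no output, $\Theta\cup\Theta'$ is a $2\kappa$-selection from $\G'$. If $\aD\in\Ax$, it is failed by $\mf d$, so $\sem{\Theta'}$ meets $\sem\Theta$. This shows that $\G\Vdash\diam\phi$. If $\aK\in\Ax$, then $\sem\Theta\cap\sem{\Theta'}\in N(\G')$. So every neighbourhood of $\G'$ includes one throughout which $\phi$ holds. Taking for $\phi$ an implication gives both $\aK_\Box$ and $\aK_\diam$.

\case{Case for $\four$.}
Given a $\kappa$-selection $\Theta$ from a sequent, let $\hat\Theta$ be the set of blocks used to form it. Then $\hat\Theta$ is a $\kappa$-selection from the same sequent, and $\Theta$ is a $\kappa$-selection from every world in $\sem{\hat\Theta}$. If $\G\Vdash\Box\phi$, with $\Theta$ as in~\eqref{eq:box}, then $\hat\Theta$ consists of inputs. By~\eqref{eq:box}, $\Box\phi$ holds throughout $\sem{\hat\Theta}$, and so $\G\Vdash\Box\Box\phi$. If $\G\nVdash\diam\phi$, then some $\G'\ge\G$ has a neighbourhood $\sem\Theta$ in which no world forces $\phi$. Then no world in $\sem{\hat\Theta}\in N(\G')$ forces $\diam\phi$, so $\G\nVdash\diam\diam\phi$.
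\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\G_0$ and $\Phi$ have $n$ subformulas in total. The following are equivalent:
\begin{enumerate}\itemsep0pt
\item $\G_0$ is derivable in $\CL(\Phi)$;
\item $\Phi\gl_\Lo\fm(\G_0)$;
\item $\fm(\G_0)$ holds throughout every model with at most $(2n+1)2^{2n+1}$ worlds whose frame validates $\Ax$ and throughout which $\Phi$ holds.
\end{enumerate}
In particular, the cut rule, which infers $\Lambda,\G$ from $\Lambda,\wh\phi$ and $\G,\bl\phi$, is admissible.
\end{theorem}
\begin{proof}
We have seen that (1) implies (2) and (2) implies (3). If (1) fails, consider $\mathfrak M$. Its frame validates $\Ax$ by Lemma~\ref{lem:frame}. By Lemma~\ref{lem:truth} and saturation under $\mf g$, the set $\Phi$ holds throughout $\mathfrak M$ and $\G_0^+\nVdash\fm(\G_0)$. Cut is admissible because it preserves (2).
\end{proof}

Countermodels of exponential size cannot be avoided, since they are already needed for $\IPL$~\cite[Chapter~18]{CZ97}.

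%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complexity}\label{sec:complexity}

We first bound the height of derivations in $\CL(\Phi)$, then sharpen the resulting space bound, and then prove lower bounds. We use that alternating polynomial time is \PSp\ and alternating exponential time is \ESp~\cite{CKS81}.

\subsection{Polynomial space}

\begin{proposition}\label{prop:upper}
Whether $\Phi\gl_\Lo\phi$ is decidable in exponential time. It is decidable in polynomial space if $\aK\notin\Ax$, or $\four\in\Ax$, or $\Phi=\emptyset$.
\end{proposition}
\begin{proof}
Let $n$ be the size of the input. The search space of $\wh\phi$ has $2^{O(n)}$ sequents and rule instances, so its derivable members can be computed in exponential time.

For the second claim it suffices to show that $\wh\phi$, if derivable, has a derivation of polynomial height. An alternating machine can then guess rule instances and choose premisses universally. By removing detours, we may assume that no sequent occurs twice on a branch. Going up a branch, inputs are lost only at jumps. A stretch without jumps therefore contains $O(n)$ different sets of inputs, and so $O(n^2)$ sequents. It remains to bound the number of jumps on a branch.

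\case{Case $\aK\notin\Ax$.}
The premiss of a jump has at most two members, so there are $O(n^2)$ jumps.

\case{Case $\aK,\four\in\Ax$.}
Call a jump \emph{full} if its selection contains both readings of every input block of the conclusion. As $\kappa=\infty$ and $\delta\in\{0,\infty\}$, every jump can be made full by weakening its premiss. By Lemma~\ref{lem:wk} and induction on the height, we may assume that all jumps are full, and removing detours preserves this. Now the set of input blocks never shrinks along a branch, so it takes $O(n)$ values. The premiss of a full jump is determined by this set, at most one further input, and its output. So there are $O(n^3)$ jumps.

\case{Case $\four\notin\Ax$ and $\Phi=\emptyset$.}
Let the depth of a sequent be the largest modal depth of $\iota(x)$ for a member $x\ne\enest$, or $0$ if there is no such member. No premiss has greater depth than its conclusion, and the premiss of a jump has smaller depth unless it is empty. So there are at most $n+1$ jumps.
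\end{proof}

\subsection{A calculus of linear depth}

Assume in this subsection that $\four\notin\Ax$. As in~\cite{Hud93}, we obtain a small space bound from a calculus with short branches. Its propositional part uses flat clauses and implication clauses, as in~\cite{CR15}. Every step either adds a formula to the antecedent or enters the scope of one more modality.

Fix a formula $\phi_0$ of size $n$ and modal depth $m$. For $0\le j\le m$, let $\Sigma_j$ consist of $\bot$, $\top$, $\Box\top$ and the subformulas of $\phi_0$ that occur in the scope of exactly $j$ modalities, or of at least $j$ modalities if $\aT\in\Ax$.

\begin{definition}
A \emph{flat clause} $Y\rhd Z$ is one of the following pairs of sets:
\begin{gather*}
\phi\land\psi\rhd\phi\qquad \phi\land\psi\rhd\psi\qquad \phi,\psi\rhd\phi\land\psi\qquad \phi,\phi\to\psi\rhd\psi\qquad \psi\rhd\phi\to\psi\\
\phi\rhd\phi\lor\psi\qquad \psi\rhd\phi\lor\psi\qquad \phi\lor\psi\rhd\phi,\psi\\
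\emptyset\rhd\Box\top\ \text{ (if $\aN\in\Ax$)}\qquad \Box\phi\rhd\phi\ \text{ and }\ \phi\rhd\diam\phi\ \text{ (if $\aT\in\Ax$)}.
\end{gather*}
An \emph{implication clause} $(\alpha,\beta,\chi)$ is a triple $(\phi,\psi,\phi\to\psi)$ or, if $\aI\in\Ax$, a triple $(\Box\top,\diam\phi,\diam\phi)$. A \emph{modal clause} is a pair $(Y,\beta)$ such that $Y\seq\beta$ is the conclusion of one of $\mf{R1}$--$\mf{R5}$. We write $Y^-\seq\beta^-$ for the premiss of that rule. A clause has \emph{level $j$} if all its formulas lie in $\Sigma_j$.
\end{definition}

If a modal clause has level $j<m$, then $Y^-\cup\{\beta^-\}\subseteq\Sigma_{j+1}$.

\begin{definition}
The calculus $\OL$ derives expressions $X\seq_j\gamma$ with $X\cup\{\gamma\}\subseteq\Sigma_j$. Such an expression is initial if $\gamma\in X$ or $\bot\in X$. There is one rule for each kind of clause of level $j$:
\begin{align*}
&\rl{\mf{flat}}{X,\beta\seq_j\gamma\quad\text{for all }\beta\in Z}{X\seq_j\gamma}
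&&\text{for $Y\rhd Z$ with $Y\subseteq X$ and $Z\cap X=\emptyset$},\\[.3em]
&\rl{\mf{imp}}{X,\alpha\seq_j\beta\qquad X,\chi\seq_j\gamma}{X\seq_j\gamma}
&&\text{for $(\alpha,\beta,\chi)$ with $\alpha,\chi\notin X$},\\[.3em]
&\rl{\mf{mod}}{Y^-\seq_{j+1}\beta^-\qquad X,\beta\seq_j\gamma}{X\seq_j\gamma}
&&\text{for $(Y,\beta)$ with $Y\subseteq X$, $\beta\notin X$ and $j<m$}.
\end{align*}
\end{definition}

\begin{proposition}\label{prop:OL}
$X\seq_j\gamma$ is derivable in $\OL$ if and only if $\vdash_\Lo X\seq\gamma$.
\end{proposition}
\begin{proof}
The logic $\Lo$ proves $\bigwedge Y\to\bigvee Z$ for flat clauses and $(\alpha\to\beta)\to\chi$ for implication clauses. Together with Lemma~\ref{lem:rules}, this gives soundness.

For completeness we use downward induction on $j$. Call $U\subseteq\Sigma_j$ \emph{closed} if, for some $\gamma'$, it is maximal such that $U\seq_j\gamma'$ is underivable. Then $\bot\notin U$, and $U,\beta\seq_j\gamma'$ is derivable for all $\beta\in\Sigma_j\setminus U$. For clauses of level $j$ this has three consequences.
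\begin{itemize}
\item[(a)] If $Y\rhd Z$ and $Y\subseteq U$, then $Z$ meets $U$. Otherwise $\mf{flat}$ would derive $U\seq_j\gamma'$.
\item[(b)] If $(\alpha,\beta,\chi)$ is an implication clause and $\chi\notin U$, then some closed $U'\supseteq U$ contains $\alpha$ but not $\beta$. If $\alpha\in U$, take $U'=U$; here $\beta\notin U$ because $\beta=\chi$ or $\beta\rhd\chi$. If $\alpha\notin U$, then $U,\alpha\seq_j\beta$ is underivable by $\mf{imp}$, and we take a maximal extension.
\item[(c)] If $(Y,\beta)$ is a modal clause, $Y\subseteq U$ and $\vdash_\Lo Y^-\seq\beta^-$, then $\beta\in U$. For $j<m$ this follows from the induction hypothesis and $\mf{mod}$. For $j=m$ we must have $Y=\{\Box\top\}$ and $\beta\in\{\Box\top,\bot\}$, and $\beta=\bot$ is excluded since $\Lo$ is consistent.
\end{itemize}

We claim that if $\Lambda,\Pi$ is derivable in $\CL$ and the interpretations of its members lie in $\Sigma_j$, then every closed set that includes $\iota[\Lambda]$ contains $\iota(\Pi)$. We use induction on the derivation. Except at jumps, the members of the premisses again have their interpretations in $\Sigma_j$. The rules $\mf{id},\bl\bot,\bl\Box,\wh\diam$ are immediate. The rules $\wh\to$ and $\mf i$ follow from (b), and all other rules except jumps follow from (a). For a jump, the interpretation of the premiss is a theorem by Proposition~\ref{prop:sound}. Since $\four\notin\Ax$, the proof of that proposition provides a modal clause $(Y,\beta)$ with $Y\subseteq\iota[\Lambda]$, $\beta\in\{\iota(\Pi),\bot\}$ and $\vdash_\Lo Y^-\seq\beta^-$. So (c) applies, and the claim is proved.

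If $X\seq_j\gamma$ is underivable, then some closed set includes $X$ and omits $\gamma$. By the claim, $\{\bl\phi\mid\phi\in X\},\wh\gamma$ is not derivable in $\CL$. By Theorem~\ref{thm:complete}, $X\seq\gamma$ is not a theorem.
\end{proof}

\begin{theorem}\label{thm:nlogn}
Let $\four\notin\Ax$. If $\aT\notin\Ax$, then proof search in $\OL$ has depth $O(n)$ and $\Lo$ is decidable in space $O(n\log n)$. If $\aT\in\Ax$, the bounds are $O(n^2)$ and $O(n^2\log n)$.
\end{theorem}
\begin{proof}
Each premiss has a larger antecedent or a higher level than its conclusion. So branches have length at most $h:=\sum_{j\le m}(|\Sigma_j|+1)$, which is $O(n^2)$. If $\aT\notin\Ax$, each occurrence of a subformula contributes to only one $\Sigma_j$, so $h\le n+4(m+1)\le5n$.

To decide $X\seq_j\gamma$, accept if it is initial. Otherwise go through the rule instances with this conclusion, testing the left premisses of $\mf{imp}$ and $\mf{mod}$ recursively. Stop at the first instance that belongs to $\mf{flat}$ or has a derivable left premiss, and accept exactly if its remaining premisses are derivable. If there is no such instance, reject. This is correct because the remaining premisses are weakenings of the conclusion, so by Proposition~\ref{prop:OL} they are derivable if the conclusion is.

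Run this procedure on $\emptyset\seq_0\phi_0$, representing formulas by pointers into the input. For each level $j$ we keep two bit vectors of length $|\Sigma_j|$. One holds the current antecedent, and the other holds the set $Y$ of the modal clause being tested. One such set per level suffices, since the test takes place at higher levels and $Y$ is not needed once it has succeeded. In addition, each pending call stores its succedent, the formula it has added, and its current flat or implication clause, using $O(\log n)$ bits. The total is $O(h\log n)$.
\end{proof}

\subsection{Lower bounds}

Rybakov~\cite{Ryb06} proved that $\IPL$ is \PSp-hard for formulas in two letters. We simulate these letters by modal formulas, a technique familiar from classical modal logic~\cite{Hal95,CR03}.

\begin{theorem}\label{thm:main}
The logic $\Lo$ is \PSp-complete, and so is its fragment with one letter. If $\four\notin\Ax$, then its fragment without letters is \PSp-complete as well, unless $\Ax$ contains $\aN$ and one of $\aP,\aT$, in which case that fragment is decidable in polynomial time.
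\end{theorem}
\begin{proof}
Membership in \PSp\ is Proposition~\ref{prop:upper}. If $\Ax$ contains $\aN$ and one of $\aP,\aT$, then $\Lo$ proves $\Box\top$, $\diam\top$, $\neg\Box\bot$ and $\neg\diam\bot$. So formulas without letters can be evaluated to $\top$ or $\bot$ from the inside out.

For hardness, let $\xi$ be a formula to be chosen below, and put
\[
\beta_1:=\neg\xi\lor\neg\neg\xi,\qquad \beta_2:=\neg\neg\xi\to\xi.
\]
We show that a propositional formula $\chi(p_1,p_2)$ is a theorem of $\IPL$ exactly if $\chi(\Box\beta_1,\Box\beta_2)$ is a theorem of $\Lo$. One direction is substitution. For the other, let $(W,\le,V)$ be a Kripke countermodel to $\chi$. Form its disjoint union with the poset $G=\{t,f,g_1,g_2\}$, where $g_1<t$, $g_1<f$ and $g_2<t$. Give each $w\in W$ the single neighbourhood
\[
a_w:=\{w\}\cup\{g_i\mid w\notin V(p_i)\}.
\]
Suppose that $\xi$ is forced at $t$ and nowhere else in $G$, and has a constant truth value on $W$. Then $g_i$ is the only world that does not force $\beta_i$. So $w\in W$ forces $\Box\beta_i$ exactly if $w\in V(p_i)$, and $\chi(\Box\beta_1,\Box\beta_2)$ is refuted. Each of the following choices has the required property. The axioms other than $\four$ are valid by Lemma~\ref{lem:conditions}.

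\case{One letter.}
Let $\xi=p$ be true only at $t$, and let $N(x)=\{\{x\}\}$ for $x\in G$. The frame validates $\aI,\aN,\aP,\aD,\aT,\aK$. For $\four$, note that $\phi$, $\Box\phi$ and $\diam\phi$ agree on $G$. If $v\in W$ forces $\Box\phi$, it follows that all of $a_v$ forces $\Box\phi$. Likewise, if a member of $a_v$ forces $\diam\phi$, then a member of $a_v$ forces $\phi$. So $\four$ is valid.

\case{No letters and $\aN,\four\notin\Ax$.}
Let $\xi=\Box\top$, $N(t)=\{\{t\}\}$, and $N(x)=\emptyset$ for the other $x\in G$. The frame validates $\aI,\aP,\aD,\aT,\aK$.

\case{No letters and $\aP,\aT,\four\notin\Ax$.}
Then also $\aD\notin\Ax$. Let $\xi=\Box\bot$, $N(t)=\{\emptyset\}$, and $N(x)=\{\{x\}\}$ for the other $x\in G$. The frame validates $\aI,\aN,\aK$.
\end{proof}

\begin{theorem}\label{thm:global}
Global consequence in $\Lo$ is \ET-complete if $\aK\in\Ax$ and $\four\notin\Ax$, and \PSp-complete otherwise.
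\end{theorem}
\begin{proof}
By Proposition~\ref{prop:upper} and Theorem~\ref{thm:main}, only \ET-hardness remains. Let $\Lo'$ be the classical normal logic $\mf{KT}$ if $\aT\in\Ax$, $\mf{KD}$ if $\aP\in\Ax$ and $\aT\notin\Ax$, and $\mf K$ otherwise. Global consequence is \ET-hard in every classical modal logic between $\mf K$ and $\mf{KTB}$~\cite{CL94}, and hence in $\Lo'$. For a formula $\phi$ built with $\bot,\to,\Box$, let $\phi^\neg$ be obtained by prefixing $\neg\neg$ to all letters and boxed subformulas. We claim that
\[
\Phi\gl_{\Lo'}\phi\quad\text{iff}\quad \{\Box\top\}\cup\{\theta^\neg\mid\theta\in\Phi\}\gl_\Lo\phi^\neg .
\]
From right to left, note that $\Lo\subseteq\Lo'$ when $\diam$ is read as $\neg\Box\neg$. From left to right, use induction on derivations. Since $\neg\neg\psi^\neg\to\psi^\neg$ is intuitionistically derivable, the classical propositional axioms translate to theorems. So do $\aK_\Box$ and, where needed, $\aT_\Box$ and $\neg\Box\bot$, the last by $\mf{R5}$. Modus ponens is preserved, and necessitation is simulated by $\mf{mon}_\Box$ and $\Box\top$.
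\end{proof}

\subsection{Constructive and minimal logics}

Suppose that $\aI\notin\Ax$. Let $\Lo_c:=\CM\oplus\Ax$, and let $\Lo_m$ have the same modal axioms and rules over minimal logic, that is, without ex falso. For $\four\notin\Ax$ these are the logics of~\cite{Dal25}. For $\Ax=\{\aN,\aK,\aT,\four\}$ we have $\Lo_c=\mf{CS4}$ and $\Lo=\mf{WS4}$. We use Johansson's device of treating $\bot$ as a letter.

\begin{corollary}\label{cor:constructive}
The logics $\Lo_c$ and $\Lo_m$ are \PSp-complete.
\end{corollary}
\begin{proof}
Both have the same implicational fragment as $\IPL$, so they are \PSp-hard~\cite{Sta79}.

Let $\Phi$ and $\phi$ be free of $\bot$. No $\bot$-free sequent without output is derivable in $\CL(\Phi)$, since it is not initial and every rule with such a conclusion has a premiss of the same kind. So all sequents in a derivation of $\wh\phi$ have an output, and the proof of Proposition~\ref{prop:sound} uses neither ex falso nor $\mf{R4}$, $\mf{R5}$. Hence $\Phi\gl_\Lo\phi$ implies $\Phi\gl_{\Lo_m}\phi$.

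Now let $\phi$ be arbitrary and let $f$ be a fresh letter. It follows that $\vdash_{\Lo_m}\phi$ exactly if $\Lo$ proves the result of replacing $\bot$ by $f$ in $\phi$. So $\Lo_m$ is in \PSp.

For $\Lo_c$, let $(\cdot)^f$ commute with $\land,\lor,\to$, and put
\[
\bot^f:=f,\qquad p^f:=p\lor f,\qquad (\Box\psi)^f:=\Box\psi^f\lor f,\qquad (\diam\psi)^f:=\diam\psi^f\lor f.
\]
Let $\Phi:=\{f\to\diam f\}$ if $\four\in\Ax$, and $\Phi:=\emptyset$ otherwise. We claim that $\vdash_{\Lo_c}\phi$ iff $\Phi\gl_\Lo\phi^f$, so that Proposition~\ref{prop:upper} applies. By induction, $f\to\psi^f$ is a theorem for all $\psi$. Using this and case distinctions on the disjunctions with $f$, the translation preserves the rules and all axioms of $\Lo_c$ other than $\four_\diam$. For $\four_\diam$, the assumption $f\to\diam f$ makes $(\diam\psi)^f$ equivalent to $\diam\psi^f$. Conversely, $\Phi\gl_\Lo\phi^f$ implies $\Phi\gl_{\Lo_c}\phi^f$, as $\bot$ does not occur. Substituting $\bot$ for $f$ gives $\vdash_{\Lo_c}\phi$.
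\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions with $\aB$ and $\five$}\label{sec:B5}

Classically, all logics in the modal cube are in \PSp. It is thus natural to expect Theorem~\ref{thm:main} to extend to the axioms
\[
\aB\ \ (\phi\to\Box\diam\phi)\land(\diam\Box\phi\to\phi),\qquad
\five\ \ (\diam\phi\to\Box\diam\phi)\land(\diam\Box\phi\to\Box\phi).
\]
We show that it extends to neither. Recall that $\IK$ is $\WM\oplus\aN\oplus\aK$ together with
\[
\mf C_\diam\ \ \diam(\phi\lor\psi)\to\diam\phi\lor\diam\psi,\qquad
\mf{FS}\ \ (\diam\phi\to\Box\psi)\to\Box(\phi\to\psi),
\]
and that $\ISf=\IK\oplus\aT\oplus\five$. An \emph{$\ISf$-model} is an intuitionistic Kripke model with an equivalence relation $\sim$ such that $x'\ge x\sim y$ implies $x'\sim y'\ge y$ for some $y'$. A point $x$ forces $\Box\phi$ if $y\Vdash\phi$ whenever $x\le x'\sim y$, and it forces $\diam\phi$ if $y\Vdash\phi$ for some $y\sim x$. The logic $\ISf$ is sound and complete for these models~\cite[Chapter~3]{Sim94}, and it proves all axioms considered in this paper.

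That $\aB$ turns constructive logics into intuitionistic ones is known~\cite{ADS15,Pac24}. We include the short argument.

\begin{lemma}\label{lem:collapse}
We have $\IK\subseteq\IM\oplus\aK\oplus\aB\subseteq\IM\oplus\aK\oplus\aT\oplus\five=\ISf$.
\end{lemma}
\begin{proof}
Given $\aB$ and monotonicity, $\diam\phi\to\psi$ is a theorem exactly if $\phi\to\Box\psi$ is. This adjunction yields $\aN$ and $\mf C_\diam$. For $\mf{FS}$, let $\chi:=\diam\phi\to\Box\psi$. By $\mf{R2}$ we have $\Box\diam\phi\land\diam\chi\to\diam\Box\psi$. So $\aB$ gives $\diam\chi\to(\phi\to\psi)$, and hence $\chi\to\Box(\phi\to\psi)$. The remaining claims follow because $\aT$ and $\five$ imply $\aB$.
\end{proof}

\subsection{A lower bound from $\IK$ to $\ISf$}

We reduce from a game of exponential length. It is given by numbers $k<m$ in unary and a Boolean formula $C(x,y)$ that is symmetric in the $m$-tuples $x$ and $y$. Binary words of length $k$ are \emph{addresses}, and are identified with the numbers below $2^k$. In round $i=0,\dots,2^k-1$, Spoiler picks a bit $b$, and Builder then plays a word of length $m$ that begins with $ib$. Words $\sigma,\tau$ \emph{clash} if $C(\sigma,\tau)$ holds. Builder wins if no two of her words, distinct or not, clash.

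\begin{lemma}\label{lem:game}
Deciding who has a winning strategy is \ESp-hard.
\end{lemma}
\begin{proof}
Take an alternating machine that, on the given input, halts in fewer than $2^\ell$ steps, with $\ell$ polynomial. We may assume that every configuration has successors numbered $0$ and $1$, and that halting configurations are their own successors. Let $k=2\ell$ and view addresses as pairs $(r,c)$ in lexicographic order. In round $(r,c)$, Builder's word describes the cells $c-1,c,c+1$ of configuration $r$, with the head marked. It also gives the state of that configuration, and its number as a successor of configuration $r-1$.

Let words clash if they are malformed, misdescribe the initial configuration, disagree about one configuration, violate the transition function at $(r,c)$ and $(r+1,c)$, or contain a rejecting state. Let them also clash if configuration $r$ is universal and the number given in round $(r+1,0)$ is not Spoiler's bit in that round. Each condition concerns at most two words and is expressed by a formula of polynomial size. Builder wins exactly if the machine accepts.
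\end{proof}

We use letters $p_l^b$ and $q_l^b$, for $1\le l\le m$ and $b\in\{0,1\}$, and letters $u_0,\dots,u_k,s,e,h$. For a word $\sigma$ of length at most $m$, let $P_\sigma:=\bigwedge_{l\le|\sigma|}p_l^{\sigma_l}$ and $Q_\sigma:=\bigwedge_{l\le|\sigma|}q_l^{\sigma_l}$. Let $\Lt(x,y)$ be a Boolean formula in the first $k$ bits of $x$ and $y$, saying that the address of $x$ is smaller than that of $y$. Put $C$ and $\Lt$ in negation normal form, and obtain $C^*$ and $\Lt^*$ by replacing the literals $x_l,\neg x_l,y_l,\neg y_l$ with $q_l^1,q_l^0,p_l^1,p_l^0$. Define
\[
\mu^b:=p_{k+1}^b\land\bigwedge_{l>k+1}(p_l^0\lor p_l^1),\qquad
\nu:=\bigwedge_{l,b}(p_l^b\to q_l^b),\qquad
\eta:=C^*\lor(s\land\Lt^*).
\]
Let $\Omega$ consist of the following formulas, for all $b$ and all applicable $l$:
\[
\begin{array}{ll@{\qquad}ll}
(\Omega1)&\Box u_0\to\Box u_k & (\Omega4)&\Box(\neg\nu\to e)\\
(\Omega2)&\Box((p_l^b\to u_l)\to u_{l-1}) & (\Omega5)&\Box\neg\eta\\
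(\Omega3)&\Box((\mu^b\to e)\to s\lor h) & (\Omega6)&\diam s\to\Box u_k,\ \ \diam h\to\Box(u_k\land e),\ \ \diam q_l^b\to\Box q_l^b.
\end{array}
\]
Informally, refuting $\Box u_k$ requires a point for each address. The letters $s$ and $e$ say that the round of that address has started and ended. A point whose round has not ended can show its word to all others through the letters $q_l^b$, in a side branch marked by $h$. There $(\Omega5)$ checks that no word clashes with it and that no later round has started. The second check is what prevents Builder from making Spoiler's future moves for him.

\begin{lemma}\label{lem:spoiler}
If Spoiler has a winning strategy, then $\vdash_{\IK}\bigwedge\Omega\to\Box u_k$.
\end{lemma}
\begin{proof}
Write $X\vdash\phi$ if $\IK$ proves $\bigwedge(\Omega\cup X)\to\phi$. We first show:
\begin{equation}\label{eq:show}
\text{if $Q_\tau\land\chi\to\eta$ is a theorem of $\IPL$, then }\diam\chi\vdash\Box(P_\tau\to e).
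\end{equation}
By $(\Omega6)$, $\diam Q_\tau$ yields $\Box Q_\tau$. With $\diam\chi$ this gives $\diam\eta$, which contradicts $(\Omega5)$. So $\diam\chi\vdash\diam Q_\tau\to\Box\bot$, and $\mf{FS}$ gives $\diam\chi\vdash\Box\neg Q_\tau$. Since $P_\tau\land\neg Q_\tau$ implies $\neg\nu$, we obtain~\eqref{eq:show} from $(\Omega4)$.

Identify a partial play $\pi$ with the sequence of Builder's words. Let $X_\pi$ consist of the formulas $\diam P_\sigma$, where $\sigma$ is an address or a word of $\pi$. Let $\gamma_\pi:=\Box u_k$ if $\pi$ is empty, and $\gamma_\pi:=\Box(P_\tau\to e)$ if $\pi$ ends with $\tau$. We claim that $X_\pi\vdash\gamma_\pi$ whenever Spoiler can win from $\pi$ and no proper prefix of $\pi$ contains a clash. We use downward induction on the length of $\pi$.

If $\pi$ contains a clash, then its last word $\tau$ clashes with a word $\sigma$ of $\pi$. Then $Q_\tau\land P_\sigma$ implies $C^*$, and~\eqref{eq:show} applies.

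Otherwise there is a next round $i$, in which Spoiler has a winning bit $b$. For each possible reply $\sigma$, the induction hypothesis gives $X_\pi\vdash\diam P_\sigma\to\Box(P_\sigma\to e)$, so $X_\pi\vdash\Box(P_\sigma\to e)$ by $\mf{FS}$. The formula $P_i\land\mu^b$ implies the disjunction of these $P_\sigma$. Hence $X_\pi\vdash\Box(P_i\to(\mu^b\to e))$. From $(\Omega3)$, $\diam P_i$ and $\mf C_\diam$ we get
\[
X_\pi\vdash\diam(P_i\land s)\lor\diam h.
\]
By $(\Omega6)$, the second disjunct yields $\gamma_\pi$, and so does the first if $\pi$ is empty. If $\pi$ ends with $\tau$, then $\tau$ has address $i-1$. So $Q_\tau\land P_i$ implies $\Lt^*$, and the first disjunct yields $\gamma_\pi$ by~\eqref{eq:show}. This proves the claim.

For the empty play we obtain $\{\diam P_i\mid i<2^k\}\vdash\Box u_k$. The assumptions can be removed one at a time. Indeed, if $X,\diam P_i\vdash\Box u_k$, then $X\vdash\Box(P_i\to u_k)$ by $\mf{FS}$. Using $(\Omega2)$ for $l=k,\dots,1$ gives $X\vdash\Box u_0$, and so $X\vdash\Box u_k$ by $(\Omega1)$.
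\end{proof}

\begin{lemma}\label{lem:builder}
If Builder has a winning strategy, then $\nvdash_{\ISf}\bigwedge\Omega\to\Box u_k$.
\end{lemma}
\begin{proof}
Fix such a strategy. A \emph{main stage} is a partial play $\pi$ that follows it, including the empty play $\varepsilon$ and the complete plays. A \emph{side stage} is a pair $(\pi,\rho)$, where $\pi$ is a main stage and $\rho$ is the last word of $\pi$ or the address of a round not yet played. Order the main stages by extension, and let $(\pi,\rho)$ lie strictly above exactly the prefixes of $\pi$, including $\pi$. Side stages are maximal.

Let $S_\varepsilon$ be the set of words of length at most $k$. For $\pi\ne\varepsilon$, let $S_\pi$ consist of the words of $\pi$ and the addresses of the rounds not yet played. Let $S_{(\pi,\rho)}:=S_\pi$. The points of the model are the pairs $(w,\sigma)$, with $w$ a stage and $\sigma\in S_w$. Put $(w,\sigma)\le(w',\sigma')$ if $w\le w'$ and $\sigma$ is a prefix of $\sigma'$, and $(w,\sigma)\sim(w',\sigma')$ if $w=w'$. When $w\le w'$, each word in $S_w$ has an extension in $S_{w'}$, so the condition on $\sim$ holds. At $(w,\sigma)$, let
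\begin{itemize}\itemsep0pt
\item $p_l^b$ be true iff $\sigma$ has $l$-th bit $b$;
\item $q_l^b$ be true iff $w$ is a side stage $(\pi,\rho)$ and $\rho$ has $l$-th bit $b$;
\item $u_l$ be true iff $w\ne\varepsilon$ or $|\sigma|>l$;
\item $s$ be true iff $|\sigma|=m$, and $h$ be true iff $w$ is a side stage;
\item $e$ be true iff $w$ is a side stage, or $\sigma$ is a word of the play $w$ other than the last.
\end{itemize}
All these sets are upsets, and $\Box u_k$ fails at stage $\varepsilon$. We check that $\Omega$ holds everywhere.

For $(\Omega1)$, note that $\Box u_0$ fails at stage $\varepsilon$ and $\Box u_k$ holds at all other stages. The formulas $(\Omega6)$ are immediate. For $(\Omega2)$--$(\Omega4)$ we show that wherever the consequent of the boxed implication fails, so does its antecedent.

If $u_{l-1}$ fails at $(w,\sigma)$, then $w=\varepsilon$ and $|\sigma|<l$. Extend $\sigma$ to a word $\sigma'$ of length $l$ ending in $b$. Then $(\varepsilon,\sigma')$ forces $p_l^b$ but not $u_l$.

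If $s\lor h$ fails at $(w,\sigma)$, then $w$ is a main stage and $\sigma$ extends to the address $i$ of an unplayed round. Continue $w$ according to the strategy up to and including round $i$, with Spoiler picking $b$ in that round. If $\pi'$ is the resulting play and $\sigma'$ its last word, then $(\pi',\sigma')\ge(w,\sigma)$ forces $\mu^b$ but not $e$.

If $e$ fails at $(w,\sigma)$, then $w$ is a main stage and $\sigma$ has an extension $\rho$ such that $(w,\rho)$ is a side stage. The point $((w,\rho),\rho)$ is a maximal point above $(w,\sigma)$, and it forces $\nu$.

For $(\Omega5)$, consider a point $(w,\sigma)$ with $w=(\pi,\rho)$, or with $w=\pi$ and $\rho$ the empty word. The formulas $C^*$ and $\Lt^*$ are built from letters by $\land$ and $\lor$. So if one of them is forced, then $C$, respectively $\Lt$, holds for all extensions of $\rho$ and $\sigma$ to length $m$. But $\rho$ and $\sigma$ extend to words of one complete play that follows the strategy, so $C^*$ is not forced. If $s$ is forced, then $\sigma$ is a word of $\pi$, and $\rho$ has an extension whose address is at least that of $\sigma$. So $\Lt^*$ is not forced.
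\end{proof}

\begin{theorem}\label{thm:hard}
Every logic between $\IK$ and $\ISf$ is \ESp-hard, already for formulas of modal depth one. In particular, $\IM\oplus\aK\oplus\aB$ and $\IM\oplus\aK\oplus\aT\oplus\five$ are not in \PSp.
\end{theorem}
\begin{proof}
The formula $\bigwedge\Omega\to\Box u_k$ has modal depth one and is computable in polynomial time. The game is finite, so one player has a winning strategy. By Lemmas~\ref{lem:spoiler} and~\ref{lem:builder}, the formula belongs to the logic exactly if that player is Spoiler. Now apply Lemma~\ref{lem:game}. The last claim follows from Lemma~\ref{lem:collapse} and the space hierarchy theorem.
\end{proof}

\subsection{The complexity of $\ISf$}

For $\ISf$ the lower bound is tight. The closest earlier results we know of are the \ESp-completeness of the classical product logic $\mf{S4}\times\mf{S5}$~\cite{HK21}, and the bounds in~\cite{SUZ16} for fragments of intuitionistic first-order logic with arbitrarily many variables. The upper bound below is a standard argument with sets of types.

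\begin{theorem}\label{thm:IS5}
The logic $\ISf=\IM\oplus\aK\oplus\aT\oplus\five$ is \ESp-complete.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of subformulas of $\phi$; all formulas below range over $\Sigma$. A \emph{type} is a subset of $\Sigma$ that omits $\bot$, respects the truth tables of $\land$ and $\lor$, and is closed under modus ponens. A \emph{cluster} is a nonempty set $S$ of types that agree on all formulas $\Box\psi$, such that for $t\in S$,
\[
\diam\psi\in t\ \text{ iff }\ \psi\in\textstyle\bigcup S,\qquad\text{and}\qquad \Box\psi\in t\ \text{ implies }\ \psi\in\bigcap S .
\]
Write $S\preceq S'$ if each member of $S$ is included in a member of $S'$. Each $t\in S$ gives rise to \emph{demands} of $S$. If $\psi\to\chi\notin t$, it demands a type that includes $t\cup\{\psi\}$ and omits $\chi$. If $\Box\psi\notin t$, it demands a type that omits $\psi$. A demand of $S$ is \emph{met} by $S'$ if $S\preceq S'$ and $S'$ contains such a type. A family of clusters is \emph{complete} if every demand of a member is met by a member.

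We claim that $\phi\notin\ISf$ exactly if some cluster in a complete family has a type omitting $\phi$. Given a countermodel, the sets of types realised in its $\sim$-classes form such a family. Conversely, given the family, take as points the pairs $(S,t)$ with $t\in S$. Order them by $\preceq$ and $\subseteq$ componentwise, let $\sim$ be equality of the first component, and let $p$ be true at $(S,t)$ iff $p\in t$. This is an $\ISf$-model. By induction, $(S,t)\Vdash\psi$ iff $\psi\in t$, where the demands supply the points that refute implications and boxes.

Clusters that are equivalent under $\preceq$ have the same union, so they agree on all modal formulas. The union of any number of equivalent clusters is therefore a cluster equivalent to each of them. Replacing each equivalence class in a complete family by its union, we may assume that every demand of $S$ is met by $S$ or by a cluster strictly above $S$.

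An alternating machine now guesses a cluster with a type omitting $\phi$. It universally chooses a demand that the current cluster does not meet itself, accepting if there is none. It then guesses a strictly larger cluster that meets the demand, rejecting if there is none, and repeats. The clusters in an accepting computation tree form a complete family, so the machine accepts exactly if $\phi\notin\ISf$. The downward closure of the current cluster in $\mathcal P(\Sigma)$ grows in every iteration. So there are at most $2^{|\Sigma|}$ iterations, and the machine runs in exponential time. Hardness is Theorem~\ref{thm:hard}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

The extensions of $\IM$ with axioms among $\aN,\aP,\aD,\aT,\aK,\four$ have cut-free calculi with countermodel extraction, and all of them are \PSp-complete. Although $\IM$ and $\IK$ arise from first-order logic in the same way, they differ computationally: $\IM$ is decidable within Hudelmaier's space bound for $\IPL$, whereas $\IK$ is \ESp-hard.

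Several questions remain. We have not classified the extensions with $\aB$ or $\five$ that do not contain $\IK$, nor the letter-free fragments in the presence of $\four$. We do not know whether the bound $O(n\log n)$ holds with $\aT$ or $\four$. Finally, Theorem~\ref{thm:hard} uses no nested modalities, and it would be interesting to see whether nesting the construction gives a non-elementary lower bound for $\IK$.

\begin{thebibliography}{99}\small\itemsep1pt
\bibitem{AMPR01} N.~Alechina, M.~Mendler, V.~de Paiva \& E.~Ritter (2001): \emph{Categorical and Kripke semantics for constructive S4 modal logic}. In: Proc.\ CSL 2001.
\bibitem{ADS15} R.~Arisaka, A.~Das \& L.~Stra{\ss}burger (2015): \emph{On nested sequents for constructive modal logics}. Logical Methods in Computer Science 11(3).
\bibitem{Bul66} R.~A.~Bull (1966): \emph{MIPC as the formalisation of an intuitionist concept of modality}. Journal of Symbolic Logic 31.
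\bibitem{CR03} A.~Chagrov \& M.~Rybakov (2003): \emph{How many variables does one need to prove PSPACE-hardness of modal logics?} In: Advances in Modal Logic 4.
\bibitem{CZ97} A.~Chagrov \& M.~Zakharyaschev (1997): \emph{Modal Logic}. Oxford University Press.
\bibitem{CKS81} A.~Chandra, D.~Kozen \& L.~Stockmeyer (1981): \emph{Alternation}. Journal of the ACM 28.
\bibitem{CL94} C.-C.~Chen \& I-P.~Lin (1994): \emph{The complexity of propositional modal theories and the complexity of consistency of propositional modal theories}. In: Proc.\ LFCS 1994.
\bibitem{CR15} K.~Claessen \& D.~Ros\'en (2015): \emph{SAT modulo intuitionistic implications}. In: Proc.\ LPAR-20.
\bibitem{Dal22} T.~Dalmonte (2022): \emph{Wijesekera-style constructive modal logics}. In: Advances in Modal Logic 14. arXiv:2210.09937.
\bibitem{Dal25} T.~Dalmonte (2025): \emph{Minimal modal logics, constructive modal logics and their relations}. Preprint version: arXiv:2309.02367.
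\bibitem{DGO21} T.~Dalmonte, C.~Grellois \& N.~Olivetti (2021): \emph{Terminating calculi and countermodels for constructive modal logics}. In: Proc.\ TABLEAUX 2021.
\bibitem{DG26} T.~Dalmonte \& J.~de Groot (2026): \emph{Intuitionistic monotone modal logic: proof theory and semantics}. In: Proc.\ AiML 2026. arXiv:2606.31870.
\bibitem{DLOP21} T.~Dalmonte, B.~Lellmann, N.~Olivetti \& E.~Pimentel (2021): \emph{Hypersequent calculi for non-normal modal and deontic logics: countermodels and optimal complexity}. Journal of Logic and Computation 31.
\bibitem{GO26} H.~Gao \& N.~Olivetti (2026): \emph{Taming complexity in intuitionistic modal logic: the case of FIK and its shallow calculus}. In: Proc.\ AiML 2026. arXiv:2606.31877.
\bibitem{Gro25} J.~de Groot (2025): \emph{Intuitionistic monotone modal logic via translation}. arXiv:2507.13746.
\bibitem{Hal95} J.~Y.~Halpern (1995): \emph{The effect of bounding the number of primitive propositions and the depth of nesting on the complexity of modal logic}. Artificial Intelligence 75.
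\bibitem{HK21} P.~Hertling \& G.~Krommes (2021): \emph{EXPSPACE-completeness of the logics K4$\times$S5 and S4$\times$S5 and the logic of subset spaces}. ACM Transactions on Computational Logic 22.
\bibitem{Hud93} J.~Hudelmaier (1993): \emph{An $O(n\log n)$-space decision procedure for intuitionistic propositional logic}. Journal of Logic and Computation 3.
\bibitem{Pac24} L.~Pacheco (2024): \emph{Collapsing constructive and intuitionistic modal logics}. Preprint.
\bibitem{Ryb06} M.~Rybakov (2006): \emph{Complexity of intuitionistic and Visser's basic and formal logics in finitely many variables}. In: Advances in Modal Logic 6.
\bibitem{RS23} M.~Rybakov \& D.~Shkatov (2023): \emph{On algorithmic expressivity of finite-variable fragments of intuitionistic modal logics}. arXiv:2306.15202.
\bibitem{SFJ26} S.~Santiago-Fern\'andez, D.~Fern\'andez-Duque \& J.~J.~Joosten (2026): \emph{The complexity of the constructive master modality}. Preprint.
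\bibitem{SUZ16} A.~Schubert, P.~Urzyczyn \& K.~Zdanowski (2016): \emph{On the Mints hierarchy in first-order intuitionistic logic}. arXiv:1610.02675.
\bibitem{Sim94} A.~Simpson (1994): \emph{The Proof Theory and Semantics of Intuitionistic Modal Logic}. PhD thesis, University of Edinburgh.
\bibitem{Sta79} R.~Statman (1979): \emph{Intuitionistic propositional logic is polynomial-space complete}. Theoretical Computer Science 9.
\bibitem{Wij90} D.~Wijesekera (1990): \emph{Constructive modal logics I}. Annals of Pure and Applied Logic 50.
\end{thebibliography}

\end{document}
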